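\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}_n^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mr}{\overleftarrow{m}}
\newcommand{\mm}{\overleftarrow{m}_{mon}}
\title{Dynamic Monopolies on the Torus: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jeger and Zehmakan determined, up to lower order terms, how many initially
active vertices are needed to activate the $d$-dimensional torus under
$r$-bootstrap percolation, its reversible variant, and the majority rule, both
with and without a monotonicity requirement. We give a short proof of their
complete table of results, including the bounds that they import from earlier
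papers. All lower bounds come from one statistic of vertex orderings, and the
upper bounds come from one periodic set. No outside result is used.
\end{abstract}

\noindent\textbf{\textit{Key Words:}} Bootstrap percolation, dynamic monopoly,
majority rule, double cover, polynomial method

\section{Introduction}

Threshold processes describe how news or opinions move through a network. The
vertices of a graph are \emph{active} or \emph{inactive}, and in every round
each of them reacts to the number of its active neighbors. In
\emph{$r$-bootstrap percolation} ($r$-BP), $r$ active neighbors switch a vertex
on for good. In \emph{reversible $r$-BP}, a vertex needs $r$ active neighbors
anew in every round. In the \emph{majority model}, a vertex follows the majority
of its neighbors and ignores ties. An initial set that ends up activating the
whole graph is a \emph{dynamic monopoly}, or \emph{dynamo}. It is
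\emph{monotone} if no vertex is switched off along the way.

On the torus $\T$, the size of a smallest dynamo behaves differently for
\emph{small} $r$, meaning $1\le r\le d$, and for \emph{large} $r$, meaning
$d<r\le 2d$. For $r$-BP with large $r$, the lower bound goes back to Balogh and
Pete~\cite{BP}, and matching constructions are due to Balister, Bollob\'as,
Johnson, and Walters~\cite{BBJW} and to Huang and Lee~\cite{HL}. For small $r$,
the lower bound comes from the work of Morrison and Noel~\cite{MN} and of
Hambardzumyan, Hatami, and Qian~\cite{HHQ} on weak saturation of stars. Majority
dynamos were treated in~\cite{BBJW}, and monotone dynamos in two dimensions by
Flocchini et al.~\cite{FLLPS}. Building on these papers, Jeger and
Zehmakan~\cite{JZ} settled the remaining cases. One of them was reversible
$r$-BP with $r>d+1$, which had been posed as a problem in~\cite{BBJW}.

\begin{theorem}[\cite{JZ}]\label{thm:main}
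Fix $d\ge1$ and $1\le r\le 2d$, and let $n\to\infty$. The minimum sizes of a
dynamo and of a monotone dynamo in $\T$ are as given in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{process} & \textbf{dynamo} & \textbf{monotone dynamo} & \textbf{error}\\
\hline\hline
$r$-BP (small $r$) & $\frac1r\binom d{r-1}n^{r-1}$ & $\frac1r\binom d{r-1}n^{r-1}$ & $O(n^{r-2})$\\ \hline
$r$-BP (large $r$) & $(1-\frac dr)n^d$ & $(1-\frac dr)n^d$ & $O(n^{d-1})$\\ \hline
reversible $r$-BP (small $r$, odd $n$) & $\frac1r\binom d{r-1}n^{r-1}$ & $\frac2r\binom d{r-1}n^{r-1}$ & $O(n^{r-2})$\\ \hline
reversible $r$-BP (small $r$, even $n$) & $\frac2r\binom d{r-1}n^{r-1}$ & $\frac2r\binom d{r-1}n^{r-1}$ & $O(n^{r-2})$\\ \hline
reversible $r$-BP (large $r$) & $2(1-\frac dr)n^d$ & $2(1-\frac dr)n^d$ & $O(n^{d-1})$\\ \hline
majority model & $\frac1{d+1}n^d$ & $\frac2{d+2}n^d$ & $O(n^{d-1})$\\ \hline
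\end{tabular}
\caption{Smallest dynamos in $\T$. The error bounds are written
$\pm\Theta(\cdot)$ in~\cite{JZ}.}\label{tab}
\end{table}

\textbf{Our contribution:} We prove every entry of Table~\ref{tab} from scratch.
The proof is shorter than the earlier route for three reasons.

First, all lower bounds pass through the \emph{deficit} of a vertex ordering.
Reversing part of the ordering gives the bounds for monotone dynamos, and the
bipartite double cover gives those for reversible $r$-BP. Neither step depends on
the parity of $n$, so there is no need to enlarge an odd torus or to cut it along
a suitable border, as is done in~\cite{JZ}. For large $r$ the resulting lower
bounds have no error term and hold on all regular graphs.

Second, the lower bound for small $r$, which is quoted in~\cite{JZ}, gets a
direct proof. The argument of~\cite{HHQ} builds a basis by recursion on the
dimension. We instead write down one family of boxes, with a product of linear
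factors for each box.

Third, a single induction (Lemma~\ref{lem:sweep}) follows one parity class of the
initial set through time. It serves small and large $r$ and all three processes.
The non-monotone dynamos for odd $n$ and for the majority model then take a few
lines each.

Several ingredients are borrowed. The periodic set of Lemma~\ref{lem:periodic} is
that of~\cite{BBJW}, as presented in~\cite{JZ}, with the separate cases merged.
Huang and Lee~\cite{HL} use one parity class of a similar set. Activating
vertices in order of coordinate sum appears in~\cite{HL,JZ}. Seeding the
$(r-1)$-dimensional faces, and the factor two for bipartite graphs, are
from~\cite{JZ}. Attaching polynomials to vertices so that they agree at edge
colors is the method of~\cite{HHQ}. The deficit is the cost function of target
set selection with partial incentives~\cite{CGRV}. Pairing an ordering with its
reverse is a familiar device (compare~\cite{KSZ}), and so is separating even and
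odd times in a synchronous threshold process (compare~\cite{GO}).

\subsection{Preliminaries and Basic Definitions}

Let $G=(V,E)$ be a finite graph, and for $A\subseteq V$ let $F_r(A)$ be the set
of vertices with at least $r$ neighbors in $A$. We write $A_t$ for the set of
vertices that are active at time $t$.

\begin{definition}[processes]
In \emph{$r$-BP}, $A_{t+1}=A_t\cup F_r(A_t)$. In \emph{reversible $r$-BP},
$A_{t+1}=F_r(A_t)$. In the \emph{majority model} on a $2d$-regular graph,
$A_{t+1}=F_{d+1}(A_t)\cup(A_t\cap F_d(A_t))$.
\end{definition}

\begin{definition}[(monotone) dynamo]
The set $A_0$ is a \emph{dynamo} if $A_t=V$ for all large $t$. A dynamo is
\emph{monotone} if $A_t\subseteq A_{t+1}$ for all $t$.
\end{definition}

As in~\cite{JZ}, $m(G,r)$ is the minimum size of a dynamo in $r$-BP, where every
dynamo is monotone. The minimum sizes of a dynamo and of a monotone dynamo in
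reversible $r$-BP are $\mr(G,r)$ and $\mm(G,r)$. For the majority model we write
$maj$ in place of $r$.

All three rules preserve inclusion between sets. Hence a dynamo in reversible
$r$-BP is a dynamo in $r$-BP, which gives $m\le\mr\le\mm$, and a majority dynamo
is a dynamo in $(d+1)$-BP. Call a set \emph{stable} for reversible $r$-BP
(respectively, for the majority model) if each of its vertices has at least $r$
(respectively, $d$) neighbors in it. A stable subset of $A_0$ stays active
forever, and a dynamo is monotone if and only if it is stable.

\begin{definition}[torus]
For $n\ge4$, the torus $\T$ has vertex set $\{0,\dots,n-1\}^d$, and $x$ is
adjacent to $x\pm e_j \pmod n$, where $e_1,\dots,e_d$ are the unit vectors.
\end{definition}

Let $|x|=x_1+\dots+x_d$. The \emph{parity} of $x$ is that of $|x|$, and $V_0$ and
$V_1$ are the sets of even and odd vertices. The \emph{lower neighbors} of $x$
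are the vertices $x-e_j$ with $x_j>0$. A coordinate is \emph{inner} if it is
neither $0$ nor $n-1$.

\section{Results}

We start with a lower bound that holds on every graph. Section~\ref{sec:constr}
contains the construction. Sections~\ref{sec:large}, \ref{sec:small}
and~\ref{sec:maj} then prove Theorem~\ref{thm:main} for large $r$, for small $r$,
and for the majority model.

Given a linear ordering of $V$, let $k(x)$ be the number of neighbors of $x$ that
precede $x$. The \emph{deficit} of the ordering is $\sum_{x}(r-k(x))^+$, where
$u^+=\max(u,0)$. Let $\delta(G,r)$ be the least deficit of an ordering. Since
$\sum_x k(x)=|E|$,
\begin{equation}\label{eq:count}
\delta(G,r)\ge r|V|-|E|.
\end{equation}
The \emph{double cover} $G\times K_2$ has vertex set $V\times\{0,1\}$, and
$(x,i)$ is adjacent to $(y,1-i)$ whenever $xy\in E$. If $G$ is bipartite, the
double cover consists of two disjoint copies of $G$.

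\begin{theorem}\label{thm:lower}
Let $G$ be a graph and $r\ge1$.
\begin{enumerate}
\item[(i)] Let $0\le q\le r$. If $A$ is a dynamo in $r$-BP and each vertex of $A$
has at least $q$ neighbors in $A$, then $(2r-q)|A|\ge2\delta(G,r)$. In
particular,
\[ m(G,r)\ge\delta(G,r)/r \qquad\text{and}\qquad \mm(G,r)\ge2\delta(G,r)/r. \]
\item[(ii)] $\mr(G,r)\ge m(G\times K_2,r)$. In particular, $\mr(G,r)\ge2m(G,r)$
if $G$ is bipartite.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) List the vertices of $A$ first, and then the other vertices in order of
activation. Form a second ordering by reversing the list of $A$. Vertices outside
$A$ contribute nothing to either deficit. If $x\in A$ has $k$ and $k'$ preceding
neighbors in the two orderings, then $k+k'\ge q$. Therefore
\[ (r-k)^++(r-k')^+\le\max(r,\,2r-k-k')\le 2r-q. \]
Summing over $x\in A$ proves the inequality. The two special cases are $q=0$ and
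$q=r$.

(ii) Let $A_0$ be a dynamo in reversible $r$-BP, and run $r$-BP on $G\times K_2$
from $A_0\times\{0\}$. By induction on $t$, the set $A_t\times\{t\bmod2\}$ is
active at time $t$. As $A_t=V$ for all large $t$, both layers become active.
\end{proof}

\subsection{One construction for all thresholds}\label{sec:constr}

\begin{lemma}\label{lem:periodic}
Let $p,s,M$ be positive integers with $2s\le M\le2p+2$. There is a set
$\Sigma\subseteq\Z^p$ with at most $\frac{2s}Mn^p$ points in $\{0,\dots,n-1\}^p$
such that
\begin{enumerate}
\item[(a)] for $x\in\Sigma$, exactly $2p+2s-M$ of the $2p$ points $x\pm e_j$ lie
in $\Sigma$;
\item[(b)] for $x\notin\Sigma$, exactly $s$ of the $p$ points $x+e_j$ lie in
$\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[ f(x)=c+\sum_{1\le j<M/2}2jx_j,\qquad J=\{0,\dots,2s-1\}+M\Z,\qquad
\Sigma=f^{-1}(J). \]
Each point lies in $\Sigma$ for exactly $2s$ of the choices
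$c\in\{0,\dots,M-1\}$, so some choice gives the size bound.

Let $a=f(x)$. Since $J$ has period $M$, we may assume $0\le a<M$. For $j<M/2$,
the values $f(x+e_j)$ run once through the integers in $(a,a+M)$ that have the
parity of $a$. The values $f(x-e_j)$ do the same in $(a-M,a)$. Steps in the other
directions do not change $f$.

(a) Here $a<2s$. The integers of $(a-M,a+M)$ outside $J$ are those of
$[2s-M,M)\setminus[0,2s)$. These two intervals have lengths $2(M-s)$ and $2s$, so
exactly $(M-s)-s$ of the integers in question have the parity of $a$. Thus $x$
has $M-2s$ neighbors outside $\Sigma$.

(b) Here $a\ge2s$. The elements of $J$ in $(a,a+M)$ are $M,\dots,M+2s-1$, and $s$
of them have the parity of $a$.
\end{proof}

Now let $2\le r\le2d$, and put
\[ p=\min(d,r-1),\qquad \mu=\Bigl(1-\frac pr\Bigr)\binom dp n^p. \]
Thus $\mu=\frac1r\binom d{r-1}n^{r-1}$ for small $r$, and $\mu=(1-\frac dr)n^d$
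for large $r$. Since $p<r\le2p$, Lemma~\ref{lem:periodic} applies with $M=r$ and
$s=r-p$, and the number in (a) is then $r$.

A \emph{face} of $\T$ consists of all vertices that vanish in $d-p$ specified
coordinates. Place a copy of $\Sigma\cap\{0,\dots,n-1\}^p$ in each of the
$\binom dp$ faces, and let $S$ be the union of these copies. Let $H$ be the set
of vertices with fewer than $p$ inner coordinates. Then
\[ |S|\le2\mu\qquad\text{and}\qquad |H|=O(n^{p-1}). \]

\begin{lemma}\label{lem:local}
The sets $H$ and $S$ have the following properties.
\begin{enumerate}
\item[(i)] Each $x\in H$ has at least $d+p-1$ neighbors in $H$.
\item[(ii)] Each $x\in S\setminus H$ has $r$ neighbors of the opposite parity
that lie in $S$.
\item[(iii)] Each $x\notin S\cup H$ has $r$ neighbors of the opposite parity,
each of which lies in $S$ or is a lower neighbor of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
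A step from $x\in H$ leaves $H$ only if $x$ has exactly $p-1$ inner coordinates
and one of the other $d-p+1$ coordinates moves inward. This gives (i).

Let $x\notin H$. If $x$ lies in a face, then all its $p$ coordinates in that face
are inner. So its neighbors in the face are its neighbors in $\Z^p$, and they have
the opposite parity. Now (ii) follows from (a). Also (iii) follows from (b),
because the $r-p$ neighbors it provides come in addition to the $p$ lower ones.
If $x$ lies in no face, then $x\notin S$ and $x$ has more than $p$ nonzero
coordinates. This forces $p=r-1$, so $x$ has at least $r$ lower neighbors.
\end{proof}

\begin{lemma}\label{lem:sweep}
Consider a process on $\T$ in which $H$ is active at all times, and in which every
vertex with at least $r$ active neighbors is active in the next round. Let
$i\in\{0,1\}$, and suppose that $S\cap V_i$ is active at time $0$. Then $x$ is
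active at time $t$ whenever
\[ t\equiv|x|+i\pmod2\qquad\text{and}\qquad (x\in S\ \text{ or }\ |x|\le t). \]
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$, such an $x$ lies in $S\cap V_i$ or is the
origin, which is in $H$. For $t\ge1$ we may assume $x\notin H$. The $r$ neighbors
given by Lemma~\ref{lem:local}(ii) or~(iii) satisfy the displayed condition for
$t-1$. Hence they are active at time $t-1$, and $x$ is active at time $t$.
\end{proof}

From now on, fix $i$ with $|S\cap V_i|\le\mu$, and let
\[ B=H\cup(S\cap V_i),\qquad\text{so that}\qquad |B|\le\mu+O(n^{p-1}). \]

\begin{theorem}\label{thm:upper}
For $2\le r\le2d$ we have $m(\T,r)\le\mu+O(n^{p-1})$ and
$\mm(\T,r)\le2\mu+O(n^{p-1})$.
\end{theorem}

\begin{proof}
In $r$-BP started from $B$, the set $H$ stays active. By Lemma~\ref{lem:sweep}
every vertex is activated, so $B$ is a dynamo.

Consider reversible $r$-BP. If $r=2d$, the whole vertex set is a monotone dynamo
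of size $2\mu$. If $r<2d$, then $d\ge2$, and $d+p-1$ equals $2d-1$ or $d+r-2$,
both of which are at least $r$. So $H$ is stable by Lemma~\ref{lem:local}(i), and
$S\cup H$ is stable by Lemma~\ref{lem:local}(ii). Starting from $S\cup H$,
Lemma~\ref{lem:sweep} applies to both parity classes, and all vertices are active
from time $dn$ on.
\end{proof}

\subsection{(Monotone) dynamos for large $r$}\label{sec:large}

The upper bounds for large $r$ are given by Theorem~\ref{thm:upper} and
$\mr\le\mm$. The matching lower bounds are the case $\Delta=2d$ of the next
theorem.

\begin{theorem}\label{thm:regular}
If $G$ is $\Delta$-regular with $N$ vertices and $r\le\Delta$, then
\[ m(G,r)\ge\Bigl(1-\frac\Delta{2r}\Bigr)N\qquad\text{and}\qquad
\mm(G,r)\ge\mr(G,r)\ge2\Bigl(1-\frac\Delta{2r}\Bigr)N. \]
\end{theorem}

\begin{proof}
The first bound follows from Theorem~\ref{thm:lower}(i) and~\eqref{eq:count}. For
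the second, apply the first to $G\times K_2$, which is $\Delta$-regular with $2N$
vertices, and use Theorem~\ref{thm:lower}(ii).
\end{proof}

\subsection{(Monotone) dynamos for small $r$}\label{sec:small}

For small $r$ the bound~\eqref{eq:count} says nothing, and we replace it by the
following one.

\begin{theorem}\label{thm:poly}
For $1\le r\le d$ we have $\delta(\T,r)\ge\binom d{r-1}(n-3)^{r-1}$.
\end{theorem}

\begin{proof}
Give the edge from $x$ to $x+e_j\pmod n$ the color $3j+(x_j\bmod2)$ if $x_j<n-1$,
and the color $3j+2$ if $x_j=n-1$. The edges at any vertex have distinct colors.

Let $L$ be the set of vertices with exactly $r-1$ nonzero coordinates, all of them
at most $n-3$. Then $|L|=\binom d{r-1}(n-3)^{r-1}$. For $a\in L$ consider the box
\[ Q_a=\{x:\ x_j\in\{a_j,a_j+1\}\text{ for all $j$ with }a_j\ne0\}. \]
An edge leaving $Q_a$ has a direction $j$ with $a_j\ne0$. It joins level $a_j-1$
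to level $a_j$, or level $a_j+1$ to level $a_j+2$, and in both cases it has the
same color. So only $r-1$ colors occur on the edges leaving $Q_a$. Let $q_a(z)$
be the monic polynomial of degree $r-1$ whose roots are these colors.

For $\lambda\in\mathbb R^L$, attach to each vertex $x$ the polynomial
\[ P_x(z)=\sum_{a\in L:\ x\in Q_a}\lambda_a\,q_a(z). \]
If the edge $xy$ has color $c$, then $P_x(c)=P_y(c)$, since a term that occurs in
only one of the two sums vanishes at $c$. If $\lambda\ne0$, then some $P_x$ is
nonzero. Indeed, take $a$ with $\lambda_a\ne0$ and $|a|$ minimal. Since $a\in Q_b$
implies $b\le a$ coordinatewise, we get $P_a=\lambda_aq_a\ne0$.

Suppose that some ordering has deficit less than $|L|$. For every $x$, require
that the coefficient of $z^\ell$ in $P_x$ vanishes for all $\ell$ with
$k(x)\le\ell\le r-1$. These are $\sum_x(r-k(x))^+<|L|$ homogeneous linear
equations, so they have a solution $\lambda\ne0$. Let $x$ be the first vertex in
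the ordering with $P_x\ne0$. Then $P_x$ has degree less than $k(x)$. But it
vanishes at the $k(x)$ distinct colors of the edges from $x$ to preceding
vertices, a contradiction.
\end{proof}

Combining this with Theorem~\ref{thm:lower} and $m\le\mr$ gives all the lower
bounds for small $r$:
\[ \mr(\T,r)\ge m(\T,r)\ge\tfrac1r\tbinom d{r-1}(n-3)^{r-1},\qquad
\mm(\T,r)\ge\tfrac2r\tbinom d{r-1}(n-3)^{r-1}, \]
and the second bound also holds for $\mr(\T,r)$ when $n$ is even, because $\T$ is
then bipartite. Some lower order loss is unavoidable here: the $n-1$ vertices
$(j,j)$ with $j\le n-2$ form a dynamo for $2$-BP on $\mathbb T_n^2$.

For $r=1$ these bounds are attained exactly. One vertex is a dynamo in $1$-BP, and
two adjacent vertices form a monotone dynamo in reversible $1$-BP. For odd $n$,
one vertex is also a dynamo in reversible $1$-BP, because in a connected
non-bipartite graph any two vertices are joined by walks of every sufficiently
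large length.

For $r\ge2$, Theorem~\ref{thm:upper} supplies every upper bound except the
following.

\begin{theorem}
For $2\le r\le d$ and odd $n$, we have
$\mr(\T,r)\le\frac1r\binom d{r-1}n^{r-1}+O(n^{r-2})$.
\end{theorem}

\begin{proof}
Run reversible $r$-BP from $B$. As shown in the proof of Theorem~\ref{thm:upper},
$H$ is stable. So by Lemma~\ref{lem:sweep}, each vertex $x$ is active at all large
times $t\equiv|x|+i\pmod2$. We prove by induction on $|x|$ that $x$ is active at
all large times.

Consider the $d$ neighbors $x-e_j\pmod n$. If $x_j>0$, this neighbor is active at
all large times by the induction hypothesis. If $x_j=0$, its coordinate sum is
$|x|+n-1$, so it has the same parity as $x$. Hence at every large time
$t\equiv|x|+i\pmod 2$, both $x$ and these $d\ge r$ neighbors are active, and $x$
is active at time $t+1$ as well.
\end{proof}

\subsection{(Monotone) majority dynamos}\label{sec:maj}

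\begin{theorem}
For $d\ge1$ we have
\[ \mr(\T,maj)=\frac{n^d}{d+1}+O(n^{d-1})\qquad\text{and}\qquad
\mm(\T,maj)=\frac{2n^d}{d+2}+O(n^{d-1}). \]
\end{theorem}

\begin{proof}
Take $r=d+1$. A majority dynamo is a dynamo in $r$-BP, and $\delta(\T,r)\ge n^d$
by~\eqref{eq:count}. The two lower bounds are therefore
Theorem~\ref{thm:lower}(i) with $q=0$ and with $q=d$.

For this $r$ we have $p=d$ and $\mu=n^d/(d+1)$. By Lemma~\ref{lem:local}(i), the
set $H$ is stable in the majority model, since $2d-1\ge d$. Every vertex outside
$H$ has only inner coordinates, and so it has $d$ lower neighbors.

Start the majority process from $B$. By Lemma~\ref{lem:sweep}, every vertex is
active infinitely often. Once the $d$ lower neighbors of a vertex $x\notin H$ are
active for good, $x$ can no longer be switched off. By induction on $|x|$, every
vertex is eventually active for good. Thus $B$ is a dynamo of the required size.

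Finally, take $\Sigma$ from Lemma~\ref{lem:periodic} with $(p,s,M)=(d,1,d+2)$, and
let $A=H\cup(\Sigma\cap\{0,\dots,n-1\}^d)$. Then $|A|\le2n^d/(d+2)+O(n^{d-1})$.
By~(a), each vertex of $A\setminus H$ has at least $d$ neighbors in $A$, so $A$ is
stable and the active set only grows. By~(b), each $x\notin A$ has a neighbor
$x+e_j\in A$ in addition to its $d$ lower neighbors. By induction on $|x|$, every
vertex is activated. Thus $A$ is a monotone dynamo.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
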